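\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SC}{\mathrm{SC}_{\mathbf{e}}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\f}{\textbf}

\title{Free Coordinates and GKM-Theory for Cyclic Quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lanini and P\"utz proved that quiver Grassmannians for nilpotent representations of the equioriented cycle are BB-filterable GKM-varieties, and they described the moment graph by mutations in the coefficient quiver. We give a short proof of both results in full generality. A subrepresentation is determined by those vectors of its reduced echelon basis which sit at the starting points of segments, and these vectors can be chosen freely. Hence every cell is a linear representation of the torus, and its coordinate axes are the edges of the moment graph. The module basis of the equivariant cohomology follows as a corollary.
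\end{abstract}

\maketitle

\section*{Introduction}

Goresky, Kottwitz and MacPherson \cite{GKM} showed that, for a suitable torus action on a projective variety, the fixed points and the one-dimensional orbits determine the equivariant cohomology. Their hypotheses are easy to check if the variety is paved by linear representations of the torus with pairwise independent weights. In this paper we write down such a paving for the quiver Grassmannian $\Gr_{\mathbf e}(M)$ of any nilpotent representation $M$ of the equioriented cycle.

The method can be seen on the variety of complete flags in $\C^3$. Let $A$ be the isomorphism $\langle v_1,v_2,v_3\rangle\to\langle w_1,w_2,w_3\rangle$ with $Av_k=w_k$. A flag is a line $U^{(1)}$ in the source together with a plane $U^{(2)}$ in the target which contains $AU^{(1)}$. On the open cell, the reduced echelon bases are
\[
U^{(1)}=\langle v_1+y_1v_2+y_2v_3\rangle,\qquad U^{(2)}=\langle w_1+y_3w_3,\ w_2+y_4w_3\rangle,
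\]
and the inclusion amounts to the equation $y_2=y_3+y_1y_4$. We can avoid this equation by keeping only the vectors
\[
u=v_1+y_1v_2+y_2v_3,\qquad u'=w_2+y_4w_3.
\]
For any $y_1,y_2,y_4$ they generate a flag $\langle u\rangle,\langle Au,u'\rangle$ in the cell. The vector $Au$ is not reduced, but it has the right pivot, and nothing more is needed. We show that the same recipe works for every $M$, every $\mathbf e$ and every cell.

This gives a new proof of the main theorem of Lanini and P\"utz: $\Gr_{\mathbf e}(M)$ is a BB-filterable GKM-variety \cite[Theorem~6.6]{LP}, and the edges of its moment graph are the fundamental mutations \cite[Theorem~6.15]{LP}. Their proof keeps all echelon coordinates. It uses the analysis in \cite[Theorem~4.13]{Pue} to see that the resulting quadratic system defines an affine space (see \cite[Theorem~12]{CFFFR} for type $\tt A$). It then finds the one-dimensional orbits by an induction along these equations, organised by so-called terminal triples. It also draws on the description of fixed points in \cite{Cer} and on Gonzales' theory of rational cells \cite{Gon}. None of these steps is needed here. Our inputs are the graded Jordan normal form, Gaussian elimination, and the vanishing of odd cohomology for paved varieties.

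Describing a submodule by normalised generators is an old idea, and we do not claim it. It goes back to Birkhoff's work on subgroups of abelian groups \cite{Bir}, and it underlies Gr\"obner strata (see, for example, \cite{HJ}). For the loop quiver, affine pavings by intersections with Schubert cells are due to Shimomura \cite{Shi}. For the cycle, the closest argument we know is due to Lowiel \cite[\S3]{Low}. He parametrises cells from the starting points of segments when $\mathbf e=(1,\dots,1)$ and all arrows carry the same matrix. Sauter \cite{Sau} paves the related varieties of complete flags by a recursive method. The torus action, aligned bases and mutations are all taken from \cite{LP}. Our contribution is to carry out the parametrisation by generators equivariantly, for arbitrary $M$ and $\mathbf e$, and to deduce the whole GKM-structure from it.

Sections~\ref{sec:GKM} and~\ref{sec:cycle} contain the definitions. In Section~\ref{sec:cells} we construct the coordinates (Theorem~\ref{thm:cells}), and in Section~\ref{sec:main} we read off the main results (Theorems~\ref{thm:main} and~\ref{thm:graph}). In Section~\ref{sec:basis} we recover, for our varieties, the module basis of \cite[Theorem~2.12]{LP}. We do not revisit the results of \cite{LP} on abstract varieties with rational cells, since we do not need them.

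\section{Torus Actions and GKM-Varieties}\label{sec:GKM}

Let $X$ be a complex projective variety, possibly reducible, with an action of an algebraic torus $T$. Subvarieties carry the reduced structure, and cohomology has rational coefficients. We put $\Lambda:=H_T^\bullet(\mathrm{pt})$ and $[d]:=\{1,\dots,d\}$, and we write characters additively.

\begin{defi}
\begin{enumerate}
\item $X$ is \f{equivariantly formal} if the spectral sequence $H^p(BT)\otimes H^q(X)\Rightarrow H_T^{p+q}(X)$ degenerates at $E_2$.
\item $X$ is a \f{GKM-variety} if it is equivariantly formal and has finitely many fixed points and finitely many one-dimensional orbits.
\item A cocharacter $\chi$ of $T$ is \f{generic} if $X^{\chi(\C^*)}=X^T$.
\item $X$ is \f{BB-filterable} if $X^T$ is finite and there is a generic $\chi$ for which all attracting sets $\{y\in X\mid \lim_{z\to0}\chi(z).y=x\}$, $x\in X^T$, are rationally smooth.
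\end{enumerate}
\end{defi}

\begin{defi}
Let $X$ be a GKM-variety and $\chi$ a generic cocharacter. The \f{moment graph} has vertex set $X^T$ and one edge for each one-dimensional orbit $E$. This edge runs from $\lim_{z\to0}\chi(z).y$ to $\lim_{z\to\infty}\chi(z).y$, where $y\in E$. Its label is the character by which $T$ acts on $E$.
\end{defi}

\section{Nilpotent Representations and Aligned Bases}\label{sec:cycle}

\subsection{Segments and the Torus Action}
Let $n\geq1$. A nilpotent representation of the equioriented cycle $\Delta_n$ is a finite dimensional graded vector space $M=\bigoplus_{i\in\Z/n\Z}M^{(i)}$ with a nilpotent operator $A$ of degree one. Its \f{quiver Grassmannian} is the closed subvariety
\[
X:=\Gr_{\mathbf e}(M)=\{U\in Y\mid AU\subseteq U\}\quad\text{of}\quad Y:=\prod_{i\in\Z/n\Z}\Gr_{e_i}(M^{(i)}),
\]
where points of $Y$ are viewed as graded subspaces of $M$. We assume $X\neq\emptyset$.

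By the graded Jordan normal form \cite[Theorems~1.11 and~7.6]{Kir}, $M$ has a homogeneous basis
\[
B=\{b_{j,p}\mid j\in[d],\ 0\leq p<\ell_j\},\qquad Ab_{j,p}=b_{j,p+1},\qquad b_{j,\ell_j}:=0,
\]
where $d$ is the number of indecomposable summands of $M$. We fix any such basis and put $B^{(i)}:=B\cap M^{(i)}$. The \f{coefficient quiver} has vertex set $B$ and an arrow $b\to Ab$ whenever $Ab\neq0$. Its components $b_{j,0}\to\dots\to b_{j,\ell_j-1}$ are called \f{segments}.

The torus $T:=(\C^*)^{d+1}$ acts on $M$ by
\[
(\gamma_0,\gamma_1,\dots,\gamma_d).b_{j,p}:=\gamma_0^p\gamma_j\,b_{j,p}.
\]
Thus $b_{j,p}$ has the character $\omega(b_{j,p}):=\epsilon_j+p\delta$, where $\delta,\epsilon_1,\dots,\epsilon_d$ are the coordinate characters. As $\gamma A=\gamma_0A\gamma$ for all $\gamma\in T$, the torus acts on $X$.

\subsection{Alignments and Gradings}
\begin{defi}
An \f{alignment} of $B$ is a total order on each $B^{(i)}$ such that
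\begin{equation}\label{eq:align}
b<c\ \text{ and }\ Ac\neq0\quad\Longrightarrow\quad Ab\neq0\ \text{ and }\ Ab<Ac.
\end{equation}
A \f{grading} $\wt:B\to\Z$ is \f{attractive} if it is strictly increasing on each $B^{(i)}$ and the step $\wt(Ab)-\wt(b)$, for $Ab\neq0$, depends only on the degree of $b$.
\end{defi}

The notation $b<c$ always implies that $b$ and $c$ have the same degree. Condition \eqref{eq:align} combines (QM1) and (QM2) of \cite[Definition~4.7]{LP}.

An attractive grading defines a $\C^*$-action by $z.b:=z^{\wt(b)}b$. On each $M^{(i)}$ it commutes with $A$ up to a scalar, so it preserves $X$. If the step is a constant $D$, this action is given by the cocharacter
\begin{equation}\label{eq:chi}
\chi(z):=\big(z^D,z^{\wt(b_{1,0})},\dots,z^{\wt(b_{d,0})}\big).
\end{equation}

\begin{lem}\label{lem:exists}
There is an alignment of $B$ which has an attractive grading with constant step.
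\end{lem}
\begin{proof}
Put $\wt(b_{j,p}):=j-d(\ell_j-p)$, as in \cite[\S2]{Low}. These integers are distinct, so they order each $B^{(i)}$. The step is $d$, and $Ab\neq0$ holds exactly if $\wt(b)\leq-d$. This gives \eqref{eq:align}.
\end{proof}

From now on we fix an arbitrary alignment, not necessarily this one.

\section{Coordinates on the Cells}\label{sec:cells}

\subsection{Schubert Cells}
The \f{pivot} of a non-zero homogeneous vector is the smallest element of $B$ which occurs in it. Let $S\subseteq B$ satisfy $|S\cap B^{(i)}|=e_i$ for all $i$. The \f{Schubert cell} $C_S\subseteq Y$ consists of those $U$ whose non-zero homogeneous vectors have $S$ as their set of pivots. These cells partition $Y$. We use three standard facts on Grassmannians (see \cite[\S9.4]{Ful}).
\begin{itemize}
\item[(S1)] Homogeneous vectors whose pivots run once through $S$ form a basis of a point of $C_S$.
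\item[(S2)] For each $s\in S$, a point $U\in C_S$ contains a unique vector of the form
\[
s+\sum_{b>s,\ b\notin S}y_{s,b}\,b.
\]
The functions $y_{s,b}$ are affine coordinates on $C_S$. A diagonal automorphism $b\mapsto t_bb$ of $M$ preserves $C_S$ and multiplies $y_{s,b}$ by $t_b/t_s$.
\item[(S3)] The boundary of a Schubert cell is a union of Schubert cells of smaller dimension.
\end{itemize}

\begin{lem}\label{lem:pivot}
Let $v$ be a homogeneous vector with pivot $b$. If $Ab=0$, then $Av=0$. Otherwise $Av$ has pivot $Ab$.
\end{lem}
\begin{proof}
Any other $c\in B$ occurring in $v$ satisfies $c>b$. By \eqref{eq:align}, either $Ac=0$, or $Ab\neq0$ and $Ac>Ab$.
\end{proof}

\subsection{Free Coordinates}
\begin{defi}
A set $S$ as above is \f{successor closed} if $AS\subseteq S\cup\{0\}$. We write $\SC$ for the collection of these sets, and $L_S\in X$ for the span of $S\in\SC$. The \f{starting points} of $S\in\SC$ are the elements of $S\setminus AS$. We put
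\[
P(S):=\{(g,b)\mid g\text{ is a starting point of }S,\ b\in B\setminus S,\ b>g\},
\]
and we let $T$ act on $\C^{P(S)}$ with the characters $\alpha_{g,b}:=\omega(b)-\omega(g)$.
\end{defi}

Each segment which meets $S\in\SC$ contains exactly one starting point. Each element of $S$ can be written uniquely as $A^kg$ with $g$ a starting point and $k\geq0$.

\begin{thm}\label{thm:cells}
The set $W_S:=X\cap C_S$ is empty unless $S\in\SC$. For $S\in\SC$, the projection
\[
\pi:W_S\to\C^{P(S)},\qquad U\mapsto\big(y_{g,b}(U)\big)_{(g,b)\in P(S)},
\]
is a $T$-equivariant isomorphism. Its inverse sends $x$ to the subrepresentation $U_x$ generated by the vectors
\[
u_g(x):=g+\sum_{b\,:\,(g,b)\in P(S)}x_{g,b}\,b,\qquad g\text{ a starting point of }S.
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:pivot}, the set of pivots of an $A$-stable graded subspace is successor closed. This is the first claim.

Let $S\in\SC$ and $x\in\C^{P(S)}$. The space $U_x$ is spanned by the vectors $A^ku_g(x)$. By Lemma~\ref{lem:pivot}, such a vector is zero if $A^kg=0$, and it has pivot $A^kg$ otherwise. These pivots run once through $S$, so $U_x\in W_S$ by (S1). The basis we have found depends polynomially on $x$, so $x\mapsto U_x$ is a morphism.

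Since $u_g(x)\in U_x$ has the form required in (S2), we have $\pi(U_x)=x$. Conversely, let $U\in W_S$ and $x=\pi(U)$. Then $U$ is $A$-stable and contains every $u_g(x)$. Hence $U_x\subseteq U$, and equality holds because both spaces have dimension $|S|$. Finally, $\pi$ is equivariant by (S2).
\end{proof}

\section{The GKM-Structure}\label{sec:main}

\subsection{Fixed Points and One-dimensional Orbits}
\begin{lem}\label{lem:weights}
Let $S\in\SC$.
\begin{enumerate}
\item If $(g,b)\in P(S)$, then $g$ and $b$ lie on different segments.
\item The characters $\alpha_{g,b}$, $(g,b)\in P(S)$, are non-zero, and no two of them are proportional.
\end{enumerate}
\end{lem}
\begin{proof}
On any segment, the vertices outside $S$ precede those in $S$.

(1) Otherwise $g=A^rb$ with $r\geq1$. Take $k$ maximal with $A^kb\neq0$. Then $A^kg=0$, whereas $g<b$ and \eqref{eq:align} give $A^kg\neq0$.

(2) If $g=b_{i,p}$ and $b=b_{j,q}$, then $\alpha_{g,b}=\epsilon_j-\epsilon_i+(q-p)\delta$ with $i\neq j$. So these characters are non-zero, and proportional ones are equal or opposite. The character determines $i$, hence the starting point $g$, and hence also $b$. If $\alpha_{g,b}$ and $\alpha_{g',b'}$ were opposite, then $g'$ would lie on the segment of $b$, and $g$ on the segment of $b'$. Thus $g'=A^rb$ and $g=A^{r'}b'$ with $r,r'\geq1$. But then $\alpha_{g,b}+\alpha_{g',b'}=-(r+r')\delta\neq0$.
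\end{proof}

Enumerate $\SC=\{S_1,\dots,S_N\}$ so that $\dim C_{S_i}$ is weakly increasing. By (S3), the $T$-stable sets
\begin{equation}\label{eq:filtration}
Z_i:=W_{S_1}\cup\dots\cup W_{S_i},\qquad \emptyset=Z_0\subset Z_1\subset\dots\subset Z_N=X,
\end{equation}
are closed.

\begin{thm}\label{thm:main}
Let $M$ be a nilpotent representation of $\Delta_n$ with $d$ indecomposable summands, and let $X=\Gr_{\mathbf e}(M)$ be non-empty. With the action of $T=(\C^*)^{d+1}$, the variety $X$ is a projective BB-filterable GKM-variety. Moreover, the following holds for every alignment.
\begin{enumerate}
\item The $T$-fixed points are the $L_S$ with $S\in\SC$.
\item The one-dimensional $T$-orbits in $W_S$ are the punctured coordinate axes of $\C^{P(S)}$.
\item The $\C^*$-action of any attractive grading has fixed point set $X^T$, and the attracting set of $L_S$ is the affine space $W_S$.
\end{enumerate}
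\end{thm}
\begin{proof}
By Theorem~\ref{thm:cells}, $X$ is the disjoint union of the representations $W_S\cong\C^{P(S)}$, with origins $L_S$. The dimension of the orbit of $x\in\C^{P(S)}$ is the rank of the set $\{\alpha_{g,b}\mid x_{g,b}\neq0\}$. By Lemma~\ref{lem:weights}, this rank is zero only for $x=0$, and it is one exactly if $x$ has a single non-zero coordinate. Each punctured axis is one orbit, because a non-trivial character is surjective. This proves (1) and (2).

An attractive grading multiplies $x_{g,b}$ by $z^{\wt(b)-\wt(g)}$, and the exponent is positive. So it contracts $W_S$ to $L_S$. As the $W_S$ partition $X$, this proves (3). Applying (3) to the cocharacter \eqref{eq:chi} provided by Lemma~\ref{lem:exists}, we see that $X$ is BB-filterable.

The compactly supported cohomology of an affine space lies in even degree. The exact sequences $H_c^k(W_{S_i})\to H^k(Z_i)\to H^k(Z_{i-1})$ therefore show by induction that $X$ has no odd cohomology. Hence the spectral sequence degenerates for reasons of parity. Together with (1) and (2), this makes $X$ a GKM-variety.
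\end{proof}

\subsection{Mutations and the Moment Graph}
We spell out \cite[Definition~6.9]{LP} in our notation.

\begin{defi}
Let $S,H\in\SC$. Then $H$ arises from $S$ by a \f{fundamental mutation} if
\begin{equation}\label{eq:mutation}
H=\big(S\setminus\{g,Ag,\dots,A^{m-1}g\}\big)\cup\{b,Ab,\dots,A^{m-1}b\},
\end{equation}
where $g$ is a starting point of $S$, $b\in B\setminus S$, $b>g$, $m\geq1$, and all listed vectors are non-zero. If $A^{m-1}g=b_{i,p}$ and $A^{m-1}b=b_{j,q}$, we write $H=\mu_{(i,p),(j,q)}(S)$.
\end{defi}

\begin{thm}\label{thm:graph}
Let $\chi$ be the cocharacter \eqref{eq:chi} of any attractive grading with constant step. The vertices of the moment graph of $X$ are the $L_S$ with $S\in\SC$. There is an edge from $L_S$ to $L_H$ if and only if $H=\mu_{(i,p),(j,q)}(S)$ for some fundamental mutation. This edge is unique, and its label is $\epsilon_j-\epsilon_i+(q-p)\delta$.
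\end{thm}
\begin{proof}
By Theorem~\ref{thm:main}, the vertices are as stated, and the edges leaving $L_S$ are the axes of $\C^{P(S)}$. Fix $(g,b)\in P(S)$, and let $m\geq1$ be minimal with $A^mb\in S\cup\{0\}$. By \eqref{eq:align}, $A^kg\neq0$ for $k<m$. Put $R:=S\setminus\{g,\dots,A^{m-1}g\}$.

The point $U(t)$ with coordinate $t$ on the $(g,b)$-axis is spanned by the vectors $A^kg+tA^kb$, $k\geq0$, and the elements of $S$ off the segment of $g$. For $k\geq m$, the vector $A^kb$ is zero or one of the latter elements, by Lemma~\ref{lem:weights}(1). Therefore
\[
U(t)=\langle R\rangle\oplus\bigoplus_{k=0}^{m-1}\langle A^kg+tA^kb\rangle.
\]
The vectors $A^kg$ and $A^kb$ with $k<m$ are distinct elements of $B\setminus R$. So, as $t\to\infty$, the point $U(t)$ tends to the span of the set $H$ in \eqref{eq:mutation}. Since $X$ is closed, $H\in\SC$. Thus the edge ends at a fundamental mutation of $S$, and its label is
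\[
\alpha_{g,b}=\omega(A^{m-1}b)-\omega(A^{m-1}g)=\epsilon_j-\epsilon_i+(q-p)\delta.
\]
The pair $(g,b)$ consists of the first vertices of the chains $S\setminus H$ and $H\setminus S$, so different axes end at different points.

Conversely, let \eqref{eq:mutation} be any fundamental mutation. Then $(g,b)\in P(S)$, so the added and the removed vertices lie on different segments. As $|H|=|S|$, no added vertex lies in $S$. As $H$ is successor closed, $A^mb\in S\cup\{0\}$. Hence $m$ is the minimal number considered above, and the $(g,b)$-axis ends at $L_H$.
\end{proof}

\begin{ex}
Let $n=1$ and $\mathbf e=2$, and let $M$ have Jordan blocks of sizes $2,1,1$. Lemma~\ref{lem:exists} gives the order $b_{1,0}<b_{1,1}<b_{2,0}<b_{3,0}$. Call these vectors $v_1,\dots,v_4$. There are four cells, with the following generators and outgoing edges.
\[
\begin{array}{c|c|l}
S&\text{generators}&\text{targets and labels}\\ \hline
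\{v_1,v_2\}&v_1+xv_3+x'v_4&\{v_2,v_3\}:\epsilon_2-\epsilon_1,\quad\{v_2,v_4\}:\epsilon_3-\epsilon_1\\
\{v_2,v_3\}&v_2+xv_4,\ \ v_3+x'v_4&\{v_3,v_4\}:\epsilon_3-\epsilon_1-\delta,\quad\{v_2,v_4\}:\epsilon_3-\epsilon_2\\
\{v_2,v_4\}&v_2+xv_3,\ \ v_4&\{v_3,v_4\}:\epsilon_2-\epsilon_1-\delta\\
\{v_3,v_4\}&v_3,\ \ v_4&\text{none}
\end{array}
\]
This agrees with the moment graph found in \cite[\S7.2]{LP} for an approximation of a degenerate affine Grassmannian.
\end{ex}

\section{A Basis of the Equivariant Cohomology}\label{sec:basis}

Let $Z_\bullet$ be the filtration \eqref{eq:filtration}, or the one given by any other enumeration of $\SC$ for which all $Z_i$ are closed. Put $x_i:=L_{S_i}$. The cell $W_{S_i}$ is open in $Z_i$, so $Z_i$ is smooth at $x_i$. Its equivariant Euler class there is
\[
\mathrm{Eu}_T(x_i,Z_i)=\prod_{(g,b)\in P(S_i)}\alpha_{g,b}.
\]
Here a character is identified with its first Chern class; the convention of \cite{LP} changes the sign of each factor.

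Let $[Z_i]$ be the sum of the equivariant fundamental classes of the irreducible components of $Z_i$. The \f{local index} $I_i(f)\in\Lambda$ of a class $f\in H_T^\bullet(Z_k)$, $k\geq i$, is the integral of $f|_{Z_i}$ over $[Z_i]$. In \cite[\S2.2]{LP} this integral is written out by the localisation formula.

\begin{cor}
There are unique classes $\theta^{(1)},\dots,\theta^{(N)}\in H_T^\bullet(X)$ with $I_i(\theta^{(i)})=1$ and $I_j(\theta^{(i)})=0$ for $j\neq i$. They form a $\Lambda$-basis and satisfy
\[
\theta^{(i)}|_{x_j}=0\quad\text{for }j<i,\qquad\theta^{(i)}|_{x_i}=\mathrm{Eu}_T(x_i,Z_i).
\]
\end{cor}
\begin{proof}
By Theorem~\ref{thm:cells}, the module $H_T^\bullet(Z_i,Z_{i-1})\cong H_{T,c}^\bullet(W_{S_i})$ is free of rank one. It is generated by the Thom class $\tau_i$ of $\C^{P(S_i)}$, which has even degree. By induction all odd groups vanish, and we obtain exact sequences
\[
0\to\Lambda\tau_i\to H_T^\bullet(Z_i)\to H_T^\bullet(Z_{i-1})\to0.
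\]
The class $\tau_i$ restricts to zero on $Z_{i-1}$ and to the Euler class at $x_i$. Since $[Z_i]$ restricts to $[W_{S_i}]$ on the open cell, we have $I_i(\tau_i)=1$. By induction and the five lemma, $(I_1,\dots,I_i):H_T^\bullet(Z_i)\to\Lambda^i$ is an isomorphism.

Taking $i=N$ shows that the $\theta^{(i)}$ exist, are unique and form a basis. The restriction $\theta^{(i)}|_{Z_i}$ has the same indices $I_1,\dots,I_i$ as $\tau_i$, so it equals $\tau_i$. This gives the stated values.
\end{proof}

\begin{rem}
The characterisation of the basis by local indices is due to Gonzales \cite[Theorem~6.9]{Gon}. The proof above is the usual duality argument for paved varieties; compare \cite[\S5]{Low}.
\end{rem}

\end{document}
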